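\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\om}{\underline{\omega}}

\begin{document}

\title[The algebraic functional equation]{A short proof of the algebraic functional equation of Riemann's theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candelori's canonical key formula identifies, over $\ZZ[1/2,i]$, the determinant bundle of a symmetric ample sheaf of degree one on an abelian scheme with the dual of its theta multiplier bundle. We reprove it without computing any Picard group and without knowing the order of the determinant bundle in advance. The isomorphism is obtained by extracting a root of a trivialization of some power of that bundle. The monodromy of this root also supplies the theta multiplier character.
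\end{abstract}

\maketitle

\section{Introduction}

Jacobi's identity
$$
\vartheta(-1/\tau)^2=(\tau/i)\,\vartheta(\tau)^2,\qquad \vartheta(\tau)=\sum_{n\in\ZZ}e^{\pi i n^2\tau},
$$
is the first case of a general law: in every dimension, the square of Riemann's theta constant is a modular form of weight one with a character of order four. This law has an algebraic formulation. Take an abelian scheme $\pi:A\to S$ and a normalized, symmetric, relatively ample invertible sheaf $\Theta$ of degree one. The theta constant becomes a section of $(\pi_*\Theta)^{-1}$, and forms of weight one become sections of the Hodge bundle $\om=\det\pi_*\Omega^1_{A/S}$. The character should therefore describe the \emph{determinant bundle}
$$
\Delta(\Theta):=(\pi_*\Theta)^{\otimes2}\otimes\om .
$$

Moret-Bailly \cite{MB1} showed that $\Delta(\Theta)$ has finite order, and Faltings and Chai (\cite{FC}, Theorem I.5.1) that the order divides $4$. The link with the analytic law was made in \cite{MB2}. Candelori \cite{C} then used a character $\lambda$, constructed by Deligne and in the even case by Johnson and Millson \cite{JM}, to define a \emph{theta multiplier bundle} $\cM(\Theta)$ in terms of $A[4]$. For schemes over $R=\ZZ[1/2,i]$ he proved that there is a functorial isomorphism
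\begin{equation}\label{eq:main}
\Delta(\Theta)\simeq\cM(\Theta)^{-1}.
\end{equation}
His proof compares the two sides in the Picard groups of moduli stacks. It rests on the theorem of Faltings and Chai, on the Picard group of the stack of elliptic curves, and on Polishchuk's computation of the torsion in the Picard group for $g\ge3$ (\cite{P}, Theorem 5.6), which involves the irreducibility of the moduli stack in positive characteristic. The construction of $\lambda$ in \cite{C} uses, in addition, the simplicity and the Schur multipliers of the groups $\Omega^\pm_{2g}(\mathbb{F}_2)$.

The proof of \eqref{eq:main} given here needs none of these results. A few lines show that \emph{some} power $\Delta^{N}$ is trivial. An $N$-th root of a trivialization exists over Siegel space, and its monodromy is a character of the theta group (Section \ref{sec:det}). By Euclid's algorithm, every such character has level $4$ and is determined by a single value (Section \ref{sec:groups}). The monodromy turns out to have the defining properties of $\lambda$, so no separate construction of $\lambda$ is needed (Section \ref{sec:mult}). The root itself is then the isomorphism \eqref{eq:main}, and it extends over $R$ because its $N$-th power has neither zeros nor poles (Section \ref{sec:key}). Beyond the basic theory of abelian schemes, the one substantial input is the smooth moduli scheme of level $4$ with its complex uniformization, recalled in \S\ref{sec:moduli}.

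Several ingredients are borrowed. The finite order argument is the easy part of the method of Faltings and Chai (see \cite{P}, end of \S2). The generators in Lemma \ref{lem:gen} are classical (\cite{Tata}, Appendix to \S II.5). Treating torsion line bundles as characters, and testing them on curves with complex multiplication, goes back to Mumford \cite{MPic} and underlies both \cite{P} and \cite{C}. The curve $y^2=x^3-x$ is the one used in \cite{C}, and the reduction by products appears there and in \cite{MB2}. Our contribution is to obtain both $\lambda$ and the integral isomorphism from one root extraction.

\section{Symplectic 4-groups and theta groups}\label{sec:groups}

\begin{definition}
A \emph{symplectic $4$-group with theta characteristic} is a free $\ZZ/4\ZZ$-module $V$ of finite rank, with a perfect alternating form $\psi$ and a function $q:V\to\ZZ/2\ZZ$ satisfying $q(v+w)=q(v)+q(w)+\psi(v,w)$. Its automorphism group is denoted by $\Gamma(V)$. When $q(v)=1$, this group contains the \emph{anisotropic transvection} $t_v(x)=x+\psi(v,x)v$.
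\end{definition}

Symplectic bases lift from $V/2V$ to $V$. By Arf's classification, $V$ is therefore determined up to isomorphism by its rank and its \emph{parity}, the Arf invariant of $q$. Both are additive under orthogonal sums.

\subsection{} Let $\Lambda=\ZZ^g\oplus\ZZ^g$, with standard basis $a_1,\dots,a_g,b_1,\dots,b_g$ and
$$
\psi\big((x,y),(x',y')\big)=x\cdot y'-y\cdot x',\qquad q(x,y)=x\cdot y \bmod 2 .
$$
Then $\Lambda/4\Lambda$ is even. The \emph{theta group} is $G:=\Aut(\Lambda,\psi,q)$. Since $\mathrm{Sp}_{2g}(\ZZ)\to\mathrm{Sp}_{2g}(\ZZ/4\ZZ)$ is onto, so is $G\to\Gamma:=\Gamma(\Lambda/4\Lambda)$. Its kernel $G(4)$ lies in the subgroup $G_0\subset G$ of matrices that are block diagonal modulo $2$.

For $U\in\mathrm{GL}_g(\ZZ)$, and $B$ integral and symmetric with even diagonal, $G$ contains
$$
m_U(x,y)=(Ux,(U^t)^{-1}y),\qquad u_B(x,y)=(x+By,y),\qquad l_B(x,y)=(x,y+Bx).
$$
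It also contains the rotation $r_j:a_j\mapsto b_j\mapsto-a_j$ fixing the other basis vectors. Put $J=r_1\cdots r_g$.

\begin{lemma}\label{lem:gen}
The elements $m_U,u_B,l_B,r_j$ generate $G$. The $m_U$, together with the $u_B$ and $l_B$ for $B\equiv0\bmod2$, generate $G_0$.
\end{lemma}

\begin{proof}
Let $\gamma$ lie in either group. By induction on $g$, it is enough to make $\gamma$ fix $a_1$ and $b_1$ by multiplying it on the left by the proposed generators.

Write $\gamma a_1=(x,y)$, and let $|x|$ denote the gcd of the entries of $x$. Some $m_U$ brings $x$ to $(|x|,0,\dots,0)$ without changing $|y|$, and then $l_B$ adds to $y$ the first column of $B$ multiplied by $|x|$. The same holds for $u_B$ with $x$ and $y$ exchanged. If $\gamma\in G_0$, then $|x|$ is odd and $|y|$ is even. In $G$ we can arrange this: apply $J$ if necessary to make $|x|$ odd, and then $m_U$ as above; now $y_1$ is even because $q(x,y)=0$, so some $l_B$ makes all of $y$ even. As long as $y\ne0$, let $c$ be the smaller of $|x|$ and $|y|$, and use $B\equiv 0\bmod 2$ to reduce the entries of the other vector modulo $2c$ into $[-c,c]$. This preserves the parities and lowers $|x|+|y|$. We thus reach $y=0$, and then $\gamma a_1=a_1$, since this vector is primitive.

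Now write $\gamma b_1=(x,y)$, so that $y_1=1$. Let $U$ be the identity matrix with its first row replaced by $y$. Then $m_U$ fixes $a_1$ and turns $y$ into $(1,0,\dots,0)$. After this, $x_1$ is even because $q(x,y)=0$, and in the case of $G_0$ all of $x$ is even. A generator $u_B$ with first column $-x$ finishes the step.
\end{proof}

\begin{proposition}\label{prop:char}
Let $g\ge3$. Every character $\chi:G\to\CC^\times$ takes values in $\mu_4$, factors through $\Gamma$, and is determined by $\chi(r_1)$. Moreover $\chi(t_{a_1+b_1})=\chi(r_1)^{-1}$.
\end{proposition}

\begin{proof}
The group $\mathrm{SL}_g(\ZZ)$ is perfect and $r_1^2=m_{\mathrm{diag}(-1,1,\dots,1)}$. So $\chi(m_U)$ is $1$ or $\chi(r_1)^2$, according as $\det U$ is $1$ or $-1$.

Identify $B$ with the integral quadratic form $\frac12y^tBy$. Since $m_Uu_Bm_U^{-1}=u_{UBU^t}$, the homomorphism $B\mapsto\chi(u_B)$ takes the same value on equivalent forms. Every monomial is a difference of two equivalent forms:
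$$
y_jy_k=y_j(y_n+y_k)-y_jy_n,\qquad n\ne j,k .
$$
Hence $\chi(u_B)=1$. As $l_B=Ju_{-B}J^{-1}$ and the $r_j$ are conjugate elements of order $4$, Lemma \ref{lem:gen} shows that $\chi$ has values in $\mu_4$ and is determined by $\chi(r_1)$. The last assertion follows from $r_1t_{a_1+b_1}=u_{\mathrm{diag}(-2,0,\dots,0)}$.

On $G_0$ the lower right block is multiplicative modulo $4$, so its determinant is a character $G_0\to(\ZZ/4\ZZ)^\times=\{\pm1\}$. Comparing on the generators of $G_0$, we see that $\chi|_{G_0}$ is either this character or trivial. In both cases $\chi$ is trivial on $G(4)$.
\end{proof}

\section{Determinant line bundles and their monodromy}\label{sec:det}

\subsection{}\label{sec:pairs}
All schemes are over $R=\ZZ[1/2,i]\subset\CC$. A \emph{pair} $(A,\Theta)$ consists of an abelian scheme $\pi:A\to S$, with zero section $e$, and a symmetric, relatively ample invertible sheaf $\Theta$ of degree one with a normalization $e^*\Theta\simeq\cO_S$. Isomorphisms of pairs respect the normalization. The sheaf $\pi_*\Theta$ is invertible and commutes with base change, and the higher direct images of $\Theta$ vanish.

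Let $e_{\Theta^4}$ be Mumford's commutator pairing on $A[4]$, and let $e_*^\Theta:A[2]\to\mu_2$ be the sign by which the normalized symmetry of $\Theta$ acts (\cite{MEq}, \S\S1--2). The formulas
$$
e_{\Theta^4}(x,y)=i^{\psi(x,y)},\qquad e_*^\Theta(2x)=(-1)^{q(x)}
$$
make $A[4]$, \'etale locally, a symplectic $4$-group with theta characteristic. Fix one model $V$ for each rank and parity, taking $\Lambda/4\Lambda$ in the even case. A \emph{frame} of $(A,\Theta)$ is an isomorphism $\alpha:A[4]\to V$ respecting $\psi$ and $q$. Frames form an \'etale $\Gamma(V)$-torsor over $S$.

For example, let $E/R$ be the elliptic curve $y^2=x^3-x$ and let $P=(0,0)$. The sheaves $\cO(P)$ and $\cO(e)$ can be normalized, since $R$ is a principal ideal domain. For a symmetric divisor, $e_*(x)=(-1)^{\mathrm{mult}_x-\mathrm{mult}_e}$ (\cite{MEq}, \S2, Proposition 2). So $\cO(P)$ is even and $\cO(e)$ is odd, and products of these give pairs over $R$ of every positive dimension and either parity.

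\subsection{}\label{sec:moduli}
For the rest of this section, pairs are even of dimension $g\ge3$. We use the following classical facts.
\begin{itemize}
\item[(i)] Principally polarized abelian schemes with a symplectic isomorphism $A[4]\simeq\Lambda/4\Lambda$ have a fine moduli scheme $X$, which is smooth and quasi-projective over $R$ (\cite{GIT}, Chapter 7; \cite{O}).
\item[(ii)] Let $\hh$ be Siegel space, viewed as the contractible manifold of complex structures $I$ on $\Lambda_\RR$ that preserve $\psi$ and satisfy $\psi(x,Ix)>0$ for $x\neq0$. Then $X(\CC)=G(4)\backslash\hh$. The point $I$ gives $A_I=(\Lambda_\RR,I)/\Lambda$, with commutator pairing $(x/4,y/4)\mapsto i^{\psi(x,y)}$ and level structure $x/4\mapsto x$ (\cite{BL}, \S6.3 and Chapter 8).
\end{itemize}

The normalized symmetric sheaves inducing a given principal polarization form a torsor under $A^t[2]=\mathrm{Hom}(A[2],\mu_2)$, and twisting by a character multiplies $e_*$ by that character (\cite{MEq}, \S2; \cite{MB1}, VIII.3). So exactly one of them has a prescribed $q$, and $X$ is also the moduli scheme of framed pairs $(A,\Theta,\alpha)$.

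The group $\Gamma$ acts on $X$ and on its universal pair by $\alpha\mapsto\gamma\alpha$. Over $\hh$ this lifts to the action of $G$ by the isomorphisms $\gamma:A_I\to A_{\gamma I\gamma^{-1}}$. We write $\Delta$ for the determinant bundle of the universal pair.

\begin{proposition}\label{prop:torsion}
For some positive multiple $N$ of $4$, the sheaf $\Delta^N$ has a $\Gamma$-invariant generator $\delta$ over $X$.
\end{proposition}

\begin{proof}
Let $\pi:A\to X$ be the universal family. Every invertible sheaf $L$ on $A$ is unipotent in $K_0(A)$. Indeed, if $r$ sections generate $L$, their Koszul complex gives $(L-1)^r=0$; and every $L$ is a ratio of two such sheaves, as $A$ is quasi-projective over $R$. The sum $\Theta^n=\sum_k\binom nk(\Theta-1)^k$ is therefore finite, and
$$
d(n):=\det R\pi_*(\Theta^n)\in\Pic(X)\otimes\QQ
$$
is a polynomial function of $n\in\ZZ$.

Under the constant group $A[2]$, the sheaf $[2]_*\cO_A$ splits into $4^g$ invertible eigensheaves $L$, each with $L^2\simeq\cO_A$. In $K_0(A)\otimes\QQ$ we have $(L-1)(L+1)=0$, and $L+1=2+(L-1)$ is a unit, so $L=1$. Since $[2]^*\Theta\simeq\Theta^4$, the projection formula gives $d(4n)=4^gd(n)$. Hence $d(n)=n^gd(1)$.

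On the other hand, Serre duality gives $d(-1)=(-1)^{g+1}(d(1)+\om)$. Thus $2d(1)+\om=0$, which says that some power of $\Delta$ has a generator. Let $\delta$ be the product of its translates under $\Gamma$, a group of order divisible by $4$.
\end{proof}

Since $\hh$ is simply connected, $\Delta$ has a holomorphic generator $s$ over $\hh$ with $s^N=\delta$. Since $\delta$ is invariant,
\begin{equation}\label{eq:chi}
\gamma^*s=\chi(\gamma)\,s\qquad(\gamma\in G)
\end{equation}
for a character $\chi:G\to\mu_N$.

\begin{proposition}\label{prop:value}
We have $\chi(r_1)=i$.
\end{proposition}

\begin{proof}
The rotation $r_1$ fixes the point $J\in\hh$, and it acts on $A_J=(\CC/\ZZ[i])^g$ as multiplication by $i$ on the first factor. So $r_1^*$ multiplies $dz_1\wedge\dots\wedge dz_g$ by $i$. By the formula for $e_*$ in \S\ref{sec:pairs}, the sheaf $\Theta$ on $A_J$ is $\cO(Q)^{\boxtimes g}$, where $Q=(1+i)/2$. Its divisor misses the origin. Evaluation $H^0(A_J,\Theta)\to e^*\Theta=\CC$ is thus an equivariant isomorphism, and $r_1^*$ is trivial on $H^0(A_J,\Theta)$. Now evaluate \eqref{eq:chi} at $J$.
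\end{proof}

\section{Theta multiplier bundles}\label{sec:mult}

\begin{theorem}\label{thm:lambda}
There is exactly one way to attach to every symplectic $4$-group with theta characteristic $V$ a homomorphism $\lambda=\lambda_V:\Gamma(V)\to\ZZ/4\ZZ$ so that
\begin{itemize}
\item[(a)] $\lambda(t_v)=1$ whenever $q(v)=1$,
\item[(b)] $\lambda_{V\oplus V'}(\gamma\oplus\gamma')=\lambda_V(\gamma)+\lambda_{V'}(\gamma')$.
\end{itemize}
For $V=\Lambda/4\Lambda$ with $g\ge3$, the character in \eqref{eq:chi} is $\chi=i^{-\lambda}$.
\end{theorem}

\begin{proof}
Call $V$ \emph{large} if it is even of rank at least $6$. In that case we may take $V=\Lambda/4\Lambda$. By Propositions \ref{prop:char} and \ref{prop:value}, the formula $\chi=i^{-\lambda}$ defines the unique homomorphism $\lambda$ on $\Gamma$ with $\lambda(t_{a_1+b_1})=1$. To get (a), let $q(v)=1$. Then $v\notin2V$, so some $w\in\{\pm a_j,\pm b_j\}$ has $\psi(w,v)=1$. We have $q(w)=q(v-w)=0$, so the plane spanned by $w$ and $v-w$ is even, as is its orthogonal complement. Hence an element of $\Gamma$ sends $a_1,b_1$ to $w,v-w$, and it conjugates $t_{a_1+b_1}$ to $t_v$.

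For general $V$, condition (b) forces $\lambda_V$ to be the restriction of $\lambda_{V\oplus V'}$, where $V\oplus V'$ is large. Two choices of $V'$ have the same parity, so one is isomorphic to an orthogonal summand of the other. By uniqueness in the large case, they give the same restriction. Properties (a) and (b) follow by restriction from a single large group.
\end{proof}

The character of \cite{C}, \S2 is normalized by (a), and is defined in small rank by restriction. By uniqueness it is our $\lambda$.

\begin{definition}[\cite{C}, \S\S3--4]
The \emph{theta multiplier bundle} $\cM(\Theta)$ of a pair is the invertible sheaf obtained by pushing out the torsor of frames along $i^\lambda:\Gamma(V)\to\mu_4$. Explicitly, each \'etale local frame $\alpha$ gives a generator $[\alpha]$ of $\cM(\Theta)$, and
\begin{equation}\label{eq:M}
[\gamma\alpha]=i^{\lambda(\gamma)}[\alpha]\qquad(\gamma\in\Gamma(V)).
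\end{equation}
\end{definition}

\section{The canonical key formula}\label{sec:key}

\begin{theorem}[Canonical key formula]\label{thm:main}
For every pair $(A\to S,\Theta)$ over an $R$-scheme, of any dimension and parity, there is an isomorphism of invertible sheaves
$$
\Delta(\Theta)\simeq\cM(\Theta)^{-1}
$$
compatible with base change and with isomorphisms of pairs.
\end{theorem}

\begin{proof}
We must find a functorial generator of $\cL(\Theta):=\Delta(\Theta)\otimes\cM(\Theta)$.

First consider even pairs of dimension $g\ge3$. The torsor of frames of such a pair maps equivariantly to $X$. By descent, a $\Gamma$-invariant section of $\cL$ over $X$ therefore has a functorial value in $\cL(\Theta)$ for every pair; the same holds for powers of $\cL$ and after extending scalars. So we need an invariant generator of $\cL$ over $X$.

Let $\alpha$ be the universal frame and put
$$
\varepsilon=\delta\otimes[\alpha]^N,\qquad\sigma=s\otimes[\alpha].
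$$
Then $\varepsilon$ is an invariant generator of $\cL^N$ over $X$, and $\sigma^N=\varepsilon$ over $\hh$. By \eqref{eq:chi}, \eqref{eq:M} and $\chi=i^{-\lambda}$, the section $\sigma$ is $G$-invariant. It thus descends to a $\Gamma$-invariant holomorphic section over $X(\CC)$. Its image is a connected component of the finite \'etale cover of $X_\CC$ formed by the $N$-th roots of $\varepsilon$. Analytic and Zariski connected components agree, so $\sigma$ is algebraic.

Choose an even pair $(A_0,\Theta_0)$ of dimension $g$ over $R$, as in \S\ref{sec:pairs}. As $R$ is a principal ideal domain, $\cL(\Theta_0)$ has a generator $\ell$. The values of $\sigma$ and $\varepsilon$ at this pair are $c\,\ell$ and $c^N\ell^N$, with $c\in\CC^\times$ and $c^N\in R^\times$. Dividing $\sigma$ by $c$ and $\varepsilon$ by $c^N$, we may assume that $c=1$. Since $X_\CC$ is connected, $\sigma$ is now the \emph{only} invariant $N$-th root of $\varepsilon$ with value $\ell$. It is therefore fixed by $\Aut(\CC/\QQ(i))$, and so it is defined over $\QQ(i)$. We may thus regard $\sigma$ as an invariant rational section of $\cL$ on the normal scheme $X$. Finally,
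$$
N\operatorname{div}(\sigma)=\operatorname{div}(\varepsilon)=0,
$$
so $\sigma$ generates $\cL$ on all of $X$, as required.

Now let $(A,\Theta)$ be arbitrary. Its dimension and parity are locally constant, so we may assume they are constant. For each parity, fix a pair $(A',\Theta')$ of dimension $3$ over $R$ and a generator of $\cL(\Theta')$. Use the one whose parity is that of $\Theta$. The K\"unneth formula and Theorem \ref{thm:lambda}(b) give functorial isomorphisms
$$
\cL(\Theta\boxtimes\Theta')\simeq\cL(\Theta)\otimes_R\cL(\Theta')\simeq\cL(\Theta).
$$
The product pair is even of dimension at least $3$, so the left side has a functorial generator by the first case.
\end{proof}

\begin{remark}
By \eqref{eq:M}, the sheaf $\cM(\Theta)^4$ is canonically trivial. For pairs over $R$-schemes, the relation $\Delta(\Theta)^4\simeq\cO_S$ of Faltings and Chai is thus a consequence of the proof.
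\end{remark}

\section{Comparison with the analytic functional equation}

Consider again even pairs with $g\ge3$. In the usual coordinates, $\theta=\sum_{n\in\ZZ^g}e^{\pi i n^t\tau n+2\pi i n^tz}$ generates $\pi_*\Theta$ over $\hh$. The square of the classical functional equation, which was not used above, says that $G$ acts on
$$
s_{\mathrm{an}}=\theta^{\otimes2}\otimes dz_1\wedge\dots\wedge dz_g
$$
through a character. The proof of Proposition \ref{prop:value} shows that this character takes the value $i$ at $r_1$, so it equals $\chi$ by Proposition \ref{prop:char}. Then $s_{\mathrm{an}}/s$ is a $G$-invariant holomorphic function on $\hh$, and it is constant by Koecher's principle. Over $\CC$, the isomorphism of Theorem \ref{thm:main} is therefore, up to a constant, the one defined by Riemann's theta function.

\end{document}
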